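\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Chow rings of versal spin flag varieties]
{The Chow rings and the Morava filtrations for the spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF$ be the versal flag variety of $G=Spin(2\ell+1)$.
We compute the integral Chow ring of $\bF$ in all codimensions up to
$(1/16-o(1))\dim \bF$. We deduce that Yagita's counterexample to
Karpenko's conjecture has an analogue at every height. Namely, there is a
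nonzero cycle class which vanishes in the graded rings of all integral Morava
$K$-theories of height at most $\log_2\ell-O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $G=Spin(2\ell+1)$,
$\ell\ge 3$, be the split spin group over $k$, with maximal torus $T$ and
Borel subgroup $B_k$. Let $\bG$ be a versal $G$-torsor and
$\bF=\bG/B_k$, so that $\dim\bF=\ell^2$. In this paper the degree of a
cycle is its codimension. We write $v$ for the $2$-adic valuation.

The graded ring $gr_{\gamma}^*(G/T)$ of the gamma filtration is a
quotient of $CH^*(\bF)$. More generally, after localization at $2$,
the integral Morava $K$-theory of height $n$ gives a graded ring
\[ gr(n)^*(\bF)\cong CH^*(\bF)/I(n),\qquad
 gr(1)^*(\bF)\cong gr_{\gamma}^*(G/T) \]
(see \cite[\S 4]{Ya} and $\S 3$ below). Karpenko conjectured that $I(1)=0$
\cite{Ka1}, and this is true for $\ell\le 5$ \cite{Ka2}.
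Yagita \cite{Ya} disproved the conjecture for $\ell=8,9$ by finding an
element of $I(1)$ outside $I(2)$; see also \cite{Ka3}.
Further counterexamples are due to Baek and Karpenko for $\ell=10$
\cite{Ba-Ka}, to Baek and Devyatov for the powers of two $\ell\ge8$
\cite{Ba-De}, and to Petrov, Wohlschlager and Zolotarev for
$\ell=7,13,14,15$ \cite{Pe-Wo-Zo}. These examples come from cycles of
dimension $3$ or $4$.

Since the conjecture fails, $K$-theory does not compute $CH^*(\bF)$.
Our main result computes this ring in a positive proportion of all degrees.
Write
\[ S=CH^*(BT)=\bZ[z_1,\dots,z_{\ell},e]/(2e-z_1-\dots-z_{\ell}). \]
Let $p_i=\sigma_i(z_1^2,\dots,z_{\ell}^2)$ be the Pontryagin classes,
where $\sigma_i$ is the $i$-th elementary symmetric function.
Let $b_d$ be the rank of $H^{2d}(G/T)$, and put
\[ D(\ell)=\ell^2/16-3\ell\log_2\ell . \]

\begin{thm}\label{main}
The ring map $S/(p_1,\dots,p_{\ell})\to CH^*(\bF)$ is an isomorphism in all
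degrees $d\le D(\ell)$. In these degrees
\[ CH^d(\bF)\cong \bZ^{b_d}\oplus\bigoplus_{j=1}^{d}
 \big(\bZ/2^{v(j)}\big)^{b_{d-j}}. \]
\end{thm}

The closest earlier results are the computation for $SO(2\ell+1)$, where
there is no torsion \cite{Pe}, and \cite[Theorem 11.1]{Ya}, which concerns
the groups modulo $2$ in the limit $\ell\to\infty$. For annihilators of the
torsion in $gr^*_{\gamma}(G/T)$, see \cite{Ga-Za}, \cite{Ba-Ne-Za},
\cite{Zh}. The ring $S/(p_1,\dots,p_{\ell})$ is nonzero in every degree, so
the range in Theorem \ref{main} is optimal up to a constant factor.

One might hope to repair the conjecture by using finitely many Morava
$K$-theories in place of $K$-theory. The next theorem shows that this is
impossible, and tells how large a height is needed in a given degree.

\begin{thm}\label{heights}
Let $n\ge1$, $q=2^n$ and $d\ge 1$.

$(1)$ Suppose that $4\le q\le\ell+1$ and
\begin{equation}\label{range}
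 d+(q-1)(n+\lfloor\log_2d\rfloor)<q(8\ell-7q+12)/32 .
\end{equation}
Then $S/(p_1,\dots,p_{\ell})\cong CH^*(\bF)$ and $I(n)=0$ in degrees $\le d$.

$(2)$ Suppose that $2^{n+1}\ell\le d\le D(\ell)$. Then
$I(1)\cap I(2)\cap\dots\cap I(n)$ is nonzero in degree $d$.
\end{thm}

Thus for fixed $n\ge2$ and $\ell\to\infty$, the first nonzero degree of $I(n)$
lies between $(2^{n-2}-o(1))\ell$ and $2^{n+1}\ell$. For large $\ell$, a
single nonzero class lies in all the ideals $I(n)$ with $2^n\le\ell/33$.
This class is written down in $\S 6$.

For $n=1$, knowing the Chow groups integrally allows us to find the first
nonzero component exactly. Put $s=\lfloor\log_2(\ell+1)\rfloor$, and let
$d(\ell)$ be the integer nearest to $2^s$ in the interval
$[\ell+1-s,\ \ell+3-s]$.

\begin{thm}\label{first}
In degrees $d<d(\ell)$ we have
$S/(p_1,\dots,p_{\ell})\cong CH^*(\bF)\cong gr_{\gamma}^*(G/T)$, and the
additive formula of Theorem \ref{main} holds.
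If $\ell\ge61$, then the component of $I(1)$ of degree $d(\ell)$ is
$\bZ/8$ for $\ell=2^s+s-3$, is $\bZ/4$ for $\ell=2^s+s-2$, and is
$\bZ/2$ otherwise.
\end{thm}

{\bf Remark.}
We do not determine the whole ring $CH^*(\bF)$, nor the best constant in place
of $1/16$. For $\ell\le 60$, Theorem \ref{first} gives only the vanishing of
$I(1)$ below degree $d(\ell)$.

The idea of detecting cycles of $\bF$ in $gr(n)^*(\bF)$ is Yagita's, for $n=2$.
Related methods appear in \cite{Pe-Wo-Zo} and \cite{Se-Se}. Here we let $2^n$
grow with $\ell$ and bound all relations at once. We expand a relation along
the characters of the $2$-torsion subgroup of the formal group. Two distinct
characters differ at $2^{n-1}$ points, and this forces the coefficients of
the expansion to be highly divisible.

The paper is organized as follows.
In $\S 2$ we reduce to the maximal orthogonal Grassmannian.
In $\S 3$ we describe $gr(n)^*$ by means of power series.
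In $\S 4$ we prove Theorem \ref{heights}(1), and in $\S 5$
Theorem \ref{main}. The counterexample for all heights is given in $\S 6$.
In $\S 7$ we treat the gamma filtration.

\section{Versal flag varieties}

Let $X=\bG/P$ be the variety of maximal isotropic subspaces, and let $E$ be its
tautological bundle, with Chern roots $z_1,\dots,z_{\ell}$.
There is a line bundle $L$ with $L^2=\det E$ and $c_1(L)=e$.
A representation of $G$ gives a trivial vector bundle on $X$. Restricting the
vector and the spin representations to $P$, we see that
\begin{equation}\label{triv}
 E\oplus 1\oplus E^{\vee}\qquad\text{and}\qquad L\otimes\Lambda^*E^{\vee}
\end{equation}
are the graded bundles of filtrations on trivial bundles. So their Chern classes
vanish in every oriented theory. Put
\[ \Gamma=\bZ[c_1,\dots,c_{\ell}]/(p_1,\dots,p_{\ell}),\qquad
 p_i=c_i^2-2c_{i-1}c_{i+1}+\dots+(-1)^i2c_{2i}, \]
\[ B=\Gamma[e],\qquad \eps=2e-c_1\in B,\qquad A=B/(\eps). \]
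Note that $e$ is a free variable in $B$.
The ring $\Gamma$ is $H^{2*}(Sp(\ell)/U(\ell))$. It is a free abelian group on
the monomials $c_{\lambda}=\prod_{i\in\lambda}c_i$,
$\lambda\subset\{1,\dots,\ell\}$ \cite{Mi-To}. We write $|\lambda|$ for the sum
of the elements of $\lambda$, and $\#\lambda$ for their number.

The classes $c_i(E)$ and $e$ generate $CH^*(X)$ \cite[Proposition 2.1]{Ka2}.
Hence we have a surjection
\[ A\twoheadrightarrow CH^*(X). \]
The module $A[1/2]=\Gamma[1/2]$ is free of rank $2^{\ell}$, which is the rank of
$CH^*(X)$. So this map is an isomorphism after inverting $2$, and there is no odd
torsion. From now on, all these groups are tensored with the
$2$-adic integers $\bZ_2$.

The variety $\bF$ is the complete flag bundle of $E$ over $X$. The monomials
$\prod z_i^{a_i}$, $a_i\le\ell-i$, form a basis of $S/(p_1,\dots,p_{\ell})$ over
$A$ and of $CH^*(\bF)$ over $CH^*(X)$. The same holds for the algebraic
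cobordism $\Omega^*$, and therefore for $gr(n)^*$.
So it suffices to prove the three theorems for the maps
$A\to CH^*(X)\to gr(n)^*(X)$, with $b_d$ replaced by the rank $r_d$ of $\Gamma^d$.

Write $x^{[j]}=x^j/j!$, and let $\alpha(j)$ be the sum of the binary digits of
$j$, so that $v(j!)=j-\alpha(j)$. The singletons and pairs in the next lemma
go back to Totaro's computation of the torsion index \cite{To}.

\begin{lemma}\label{pd}
We have $c_1^{[j]}\in\Gamma$. In the exterior algebra
$\Gamma/2=\Lambda(c_1,\dots,c_{\ell})$,
\[ \sum_{j\ge0}c_1^{[j]}=\prod_{a\ \mathrm{a\ power\ of}\ 2}(1+c_a)
 \prod_{\substack{a<b\\ a+b\ \mathrm{a\ power\ of}\ 2}}(1+c_ac_b). \]
Moreover $\eps^{[j]}\in B$ and $\eps^{[j]}\equiv c_1^{[j]}$ mod $2B$.
In particular $2^{\alpha(j)}(\eps/2)^j\in B$.
\end{lemma}
\begin{proof}
Let $AH(x)=\exp(\sum x^{2^i}/2^i)\in\bZ_2[[x]]$ be the Artin--Hasse series.
Over any $\bZ_2$-algebra, a series $f(Y)$ with $f(0)=1$ is uniquely a product
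$\prod_{j\ge1}AH(a_jY^j)$. Let $f^{\natural}$ be the subproduct over the powers
of two $j$. This operation commutes with ring maps. Over a torsion free ring,
$\log f^{\natural}$ is the part of $\log f$ whose exponents are powers of two.

Take $f=1+\sum c_iY^i$. Over $\Gamma$ we have $f(Y)f(-Y)=1$. So $\log f$ is odd
and $f^{\natural}=\exp(c_1Y)$. Over $\bZ_2[c_1,\dots,c_{\ell}]/(c_i^2)$ we have
$\log f=\sum_{\lambda\ne\emptyset}\pm(\#\lambda-1)!\,c_{\lambda}Y^{|\lambda|}$, so
\[ f^{\natural}=\prod_{|\lambda|\ \mathrm{a\ power\ of}\ 2}
 \big(1\pm(\#\lambda-1)!\,c_{\lambda}Y^{|\lambda|}\big). \]
The two rings agree modulo $2$, and the formula follows.
For the last statements, note that $(2e)^{[i]}\in2B$ for $i\ge1$.
\end{proof}

\begin{lemma}\label{div}
Let $f\in B$ be homogeneous of degree $\le d$ and divisible by $\eps$ in
$B\otimes\bQ$. Then $2^{1+\lfloor\log_2d\rfloor}f/\eps\in B$.
The same holds after tensoring $B$ with a torsion free $\bZ_2$-algebra.
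\end{lemma}
\begin{proof}
Let $f_i=(\partial/\partial e)^if/i!\in B$. Taylor's formula for
$0=f(c_1/2)=f(e-\eps/2)$ gives
\[ f/\eps=\frac12\sum_{i=1}^d f_i\cdot(-\eps/2)^{i-1}. \]
Now use Lemma \ref{pd} and $\alpha(i-1)\le\lfloor\log_2i\rfloor$.
\end{proof}

\section{Filtrations of Morava $K$-theories}

Fix $n\ge1$ and $q=2^n$. For $n=1$ let $F(x,y)=x+y+xy$. For $n\ge2$ let $F$ be
the formal group law over $\bZ_2$ with $\log_F(x)=\sum_{i\ge 0} x^{q^i}/2^i$.
In both cases $F$ has height $n$. Let
\[ K_F(X)=\Omega^*(X)\otimes_{\Omega^*(pt)}\bZ_2 \]
be the corresponding theory \cite{Le-Mo}. This is $K^0(X)\otimes\bZ_2$ for $n=1$,
and the integral Morava $K$-theory with $v_n=1$ for $n\ge2$. We filter it by the
submodules generated by $\Omega^{\ge d}(X)$, and $gr(n)^*(X)$ is the associated
graded ring. It is a quotient of
$CH^*(X)=\Omega^*(X)/\Omega^{<0}(pt)\Omega^*(X)$. For $n=1$ we get the geometric
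filtration, which equals the gamma filtration because $CH^*(X)$ is generated by
Chern classes (see \cite[\S4]{Ya}).

Let $\cO$ be the valuation ring of $\bC_2$ and $\fm$ its maximal ideal.
Fix $\pi\in\cO$ with $\pi^{q-1}=2$. The formulas for $\log_F$ show that
\begin{equation}\label{log}
 \log_F(\pi x)/\pi\in\cO[[x]],\qquad \log_F(\pi x)/\pi\equiv x+x^q \mod\fm .
\end{equation}
We write $\bar x=[-1](x)$ for the formal inverse.

Put $H=\Gamma\otimes\bQ$. A symmetric power series in $z_1,\dots,z_{\ell}$
defines an element of $H$. If the series is even in each $z_i$, this element is
its constant term. Put $x_i=\exp_F(z_i)$, and define in $H[[e]]$
\[ C_i=\sigma_i(x_1,\dots,x_{\ell}),\quad y=\exp_F(e),\quad y_0=\exp_F(c_1/2),
 \quad h=\exp_F(\eps/2),\quad u=\exp_F(\eps). \]
Let $R=\bZ_2[C_1,\dots,C_{\ell}]\subset H$, and give $C_i$ the degree $i$.

\begin{lemma}\label{basis}
The ring $R$ is the quotient of $\bZ_2[[C_1,\dots,C_{\ell}]]$ by the relations
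$\sigma_{2i}(x_1,\bar x_1,\dots,x_{\ell},\bar x_{\ell})=0$, $1\le i\le\ell$.
The monomials $C_{\lambda}$ form a $\bZ_2$-basis of $R$. Every monomial of degree
$d$ in the $C_i$ is a $\bZ_2$-combination of the $C_{\lambda}$ with $|\lambda|\ge d$.
\end{lemma}
\begin{proof}
The relations hold in $H$, being even in each $z_i$. Their leading forms are
$\pm p_i$. So the last statement holds already in the quotient of
$\bZ_2[[C_1,\dots,C_{\ell}]]$. The $C_{\lambda}$ are independent in $H$, since their
leading forms are the $c_{\lambda}$.
\end{proof}

Each $g\in H[[e]]=H[[y]]$ is uniquely written as
$\sum a_{\lambda,j}C_{\lambda}y^j$. We call $a_{\lambda,j}$ a coefficient of degree
$|\lambda|+j$. We say that $g$ is {\it integral below $d$} if its coefficients of
degree $<d$ are in $\bZ_2$. We put
\[ g_{(p)}=\sum_{|\lambda|+j=p}a_{\lambda,j}c_{\lambda}e^j\in B\otimes\bQ. \]

By (\ref{triv}) and Lemma \ref{basis}, the Chern classes of $E$ and $L$ define a
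ring map
\[ R[[y]]\to K_F(X). \]
Let $J$ be its kernel. We have $[2](y_0)=x_1+_F\dots+_Fx_{\ell}\in R$, and
$u=[2](y)-_F[2](y_0)$ is a unit multiple of $[2](y)-[2](y_0)$ in $R[[y]]$.
Since $L^2=\det E$, we get $u\in J$. The Chern character
$K_F(X)\otimes\bQ\cong CH^*(X)\otimes\bQ=H$ \cite{Le-Mo} sends the image of $f(y)$ to
$f(y_0)$. Hence each $f\in J$ satisfies $f(y_0)=0$, and so $f/u$ is a well defined
element of $H[[y]]$.

\begin{lemma}\label{ker}
The kernel of $A^d\to gr(n)^d(X)$ consists of the classes of the elements
\[ \eps\cdot(f/u)_{(d-1)}\in B, \]
where $f\in J$ and $f/u$ is integral below $d-1$. The order of such a class is
the order of $(f/u)_{(d-1)}$ in $(B\otimes\bQ)/B$. In particular, the kernel vanishes
in degrees $\le d$ if and only if $f/u$ is integral below $d$ for all $f\in J$.
\end{lemma}
\begin{proof}
The graded ring of $R[[y]]$ for the filtration by order is $B$, and it maps onto
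$gr(n)^*(X)$. As the filtration of $K_F(X)$ is finite, it is the image of the
filtration of $R[[y]]$. So the kernel of $B^d\to gr(n)^d(X)$ consists of the
$f_{(d)}$ with $f\in J$ of order $\ge d$. For such $f$, the series $f/u$ has order
$\ge d-1$ and $f_{(d)}=\eps(f/u)_{(d-1)}$. Conversely, let $f/u$ be integral below
$d-1$, and let $g$ be the sum of its terms of degree $<d-1$. Then $f-ug\in J$ has
order $\ge d$. The statement on orders holds because $\eps$ is not a zero divisor in
$B\otimes\bQ$.
\end{proof}

\begin{lemma}\label{spin}
For each $j\ge1$ we have $2^{\ell}h^j\in J$.
\end{lemma}
\begin{proof}
By (\ref{triv}), the $j$-th power sum of the Chern roots of
$L\otimes\Lambda^*E^{\vee}$ is an element of $J$. In $H[[e]]$ it equals
\[ \sum_{\pm}\exp_F\big((\eps\pm z_1\pm\dots\pm z_{\ell})/2\big)^j. \]
As a series in $\eps,z_1,\dots,z_{\ell}$ this is symmetric and even in the $z_i$.
Hence it equals $2^{\ell}h^j$.
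\end{proof}

Let $B^{\pi}\subset(H\otimes\bC_2)[[y]]$ be the set of series whose coefficients of
degree $p$ lie in $\pi^{-p}\cO$ for all $p$. By Lemma \ref{basis}, it is the ring of
all power series over $\cO$ in $y/\pi$ and the $\sigma_i(x/\pi)$. By (\ref{log}) we
may use $e/\pi$ and the $\sigma_i(z/\pi)$ instead. Therefore
\begin{equation}\label{Bpi}
 B^{\pi}=\prod_{p\ge0}\pi^{-p}(B^p\otimes\cO),
\end{equation}
and $u/\eps$ is a unit of $B^{\pi}$.

\begin{lemma}\label{weight}
Let $f\in J\cap\pi^NB^{\pi}$. If $d+(q-1)\lfloor\log_2d\rfloor<N$, then $f/u$ is
integral below $d$.
\end{lemma}
\begin{proof}
Put $\kappa=1+\lfloor\log_2d\rfloor$. Apply Lemma \ref{div} to the homogeneous
components of $f$. By (\ref{Bpi}), the series $f/\eps$ lies in
$2^{-\kappa}\pi^{N-1}B^{\pi}$ modulo terms of order $\ge d$, and so does $f/u$.
Hence its coefficients of degree $<d$ have valuation at least
$-\kappa+(N-d)/(q-1)>-1$. They lie in $\bQ_2$, so they lie in $\bZ_2$.
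\end{proof}

\section{The $2$-torsion points of the formal group}

In this section we assume $4\le q\le\ell+1$, and write $R_{\cO}=R\otimes\cO$. Put
\[ \ell'=\ell-q+1,\qquad r=q/4,\qquad
 M=\sum_{i=1}^r(\ell'+i)=q(8\ell-7q+12)/32. \]
Let $F[2]\cong(\bZ/2)^n$ be the group of $2$-torsion points of $F$ in $\fm$, and let
$W=F[2]\setminus\{0\}$. By Weierstrass preparation, $[2](x)$ is a unit multiple of
$x\psi(x)$, where
\[ \psi(x)=\prod_{t\in W}(x-t)\in\bZ_2[x] \]
is an Eisenstein polynomial. So $v(t)=v(\pi)$ for $t\in W$. Since $t-t'$ is a unit
multiple of $t-_Ft'$, the units $t/\pi$ are distinct modulo $\fm$.

We use Cartier duality for $p$-divisible groups in the following form
\cite[\S 2.3, \S 4]{Ta}. The Tate module of the dual of $F$ is the group of
homomorphisms from $F$ to the multiplicative formal group over $\cO$, and it maps
onto $Hom(F[2],\pm1)$. Thus for each character $\chi$ of $F[2]$ we can choose
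$\Theta_{\chi}\in1+x\cO[[x]]$ with
\[ \Theta_{\chi}(x+_Fx')=\Theta_{\chi}(x)\Theta_{\chi}(x'),\qquad
 \Theta_{\chi}(t)=\chi(t)\quad\text{for }t\in F[2]. \]
For $t\in W$ and $U\subset W$ define elements of $H\otimes\bC_2$ by
\[ w_t=\prod_{i=1}^{\ell}(1-x_i/t),\qquad w_U=\prod_{t\in U}w_t. \]
They lie in $B^{\pi}$. Put $U_{\chi}=\{t\in W\mid\chi(t)=-1\}$.

\begin{lemma}\label{theta}
The elements $w_t^2$ and $\Theta_{\chi}(y_0)/w_{U_{\chi}}$ are units of $R_{\cO}$.
\end{lemma}
\begin{proof}
For $\phi\in1+x\bC_2[[x]]$ write $\bar\phi(x)=\phi(\bar x)$ and
$N(\phi)=\prod_i\phi(x_i)$. As $\phi\bar\phi$ is even in $z=\log_Fx$, we have
$N(\phi)N(\bar\phi)=1$, that is,
\begin{equation}\label{norm}
 N(\phi/\bar\phi)=N(\phi)^2.
\end{equation}
If $\phi$ has coefficients in $\cO$, then $N(\phi)$ is a unit of $R_{\cO}$.

For $t\in W$ put $\theta_t=(1-x/t)/(1-\bar x/t)$. Since $\bar t=t$, the series
$t-\bar x$ is a unit multiple of $t-x$, so $\theta_t\in1+x\cO[[x]]$. By
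(\ref{norm}), $w_t^2=N(\theta_t)$ is a unit of $R_{\cO}$.

We have $\theta_t(t')=1$ for $t'\in F[2]$, $t'\ne t$. Differentiating
$\log_F\bar x=-\log_Fx$ shows that $d\bar x/dx=-1$ at $x=t$, so $\theta_t(t)=-1$.
Hence the series
\[ g=\Theta_{\chi}\Big/\prod_{t\in U_{\chi}}\theta_t\in 1+x\cO[[x]] \]
equals $1$ on $F[2]$, and $g\bar g=1$. Now $x-\bar x$ is a unit multiple of
$x\psi(x)$, so it divides $g-1$ in $\cO[[x]]$. Therefore
\[ \phi=\frac{x-g\bar x}{x-\bar x}=1-\bar x\,\frac{g-1}{x-\bar x} \]
lies in $1+x\cO[[x]]$, and $g\bar\phi=\phi$. From (\ref{norm}) we get
\[ \Theta_{\chi}(y_0)^2=N(\Theta_{\chi})=w_{U_{\chi}}^2N(\phi)^2. \]
Both $\Theta_{\chi}(y_0)$ and $w_{U_{\chi}}N(\phi)$ are $1$ modulo nilpotent
elements of $H\otimes\bC_2$, so they are equal.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{code}
Let $a_{\chi}\in R_{\cO}$ satisfy $\sum_{\chi}a_{\chi}w_{U_{\chi}}=0$. Then
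$a_{\chi}\in\pi^MB^{\pi}$ for all $\chi$.
\end{lemma}
\begin{proof}
Divide $\prod_i(Y-x_i)\in R[Y]$ by $\psi(Y)$, and write the remainder as
$\sum_{i=\ell'+1}^{\ell}\rho_iY^{\ell-i}$. Since $\psi\equiv Y^{q-1}$ mod $2$, we have
$\rho_i\equiv C_i$ mod $2R$. So $R$ has the basis
\[ C_{\lambda}\rho_{\mu},\qquad \lambda\subset\{1,\dots,\ell'\},\quad
 \mu\subset\{\ell'+1,\dots,\ell\}. \]
In this proof $\lambda$ and $\mu$ range over these sets. Put
$\omega_i=\rho_i/\pi^i$. Then
\[ w_t=\sum_{i=\ell'+1}^{\ell}(\pi/t)^i\omega_i\qquad(t\in W). \]
The Vandermonde matrix $((\pi/t)^i)$ is invertible over $\cO$. Hence the $w_t$ and
the $\omega_i$ span the same $\cO$-module.

Let $\tilde R=R_{\cO}[w_t\mid t\in W]\subset B^{\pi}$. By Lemma \ref{theta} it is a
finitely generated $\cO$-module, so it is free of rank $2^{\ell}$. Let $\bar R$ be
the image of $R_{\cO}$ in $\tilde R/\fm\tilde R$. There $\rho_i=\pi^i\omega_i$
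vanishes, so $\bar R$ is spanned by the $2^{\ell'}$ monomials $C_{\lambda}$.
Counting dimensions, we get
\begin{equation}\label{grading}
 \tilde R/\fm\tilde R=\bigoplus_{U\subset W}\bar R\,w_U .
\end{equation}
Each $w_t^2$ is a unit of $\bar R$. So multiplication by $w_{U'}$ maps $\bar Rw_U$
bijectively to $\bar Rw_{U\triangle U'}$, where $\triangle$ is the symmetric
difference. Since the residue field has characteristic $2$, we also have
$\omega_i^2\in\bar R$. Thus the $2^{\ell}$ elements $C_{\lambda}\omega_{\mu}$ span
$\tilde R/\fm\tilde R$, and form an $\cO$-basis of $\tilde R$.

Expand all the $a_{\chi}$ in this basis. We may assume that they are not all zero.
Let $\beta$ be a coordinate of least valuation, and suppose that $v(\beta)<v(\pi^M)$.
As $a_{\chi}\in R_{\cO}$, its coordinate at $C_{\lambda}\omega_{\mu}$ is divisible by
$\pi^{|\mu|}$, and $|\mu|\ge M$ when $\#\mu\ge r$. So modulo $\fm$ the element
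$a_{\chi}/\beta$ involves only the $\mu$ with $\#\mu<r$. It therefore lies in the sum
of the $\bar Rw_U$ with $\#U<r$. Consequently
\[ (a_{\chi}/\beta)\,w_{U_{\chi}}\ \in
 \bigoplus_{\#(U\triangle U_{\chi})<r}\bar R\,w_U \qquad\text{in }\tilde R/\fm\tilde R. \]
For $\chi\ne\chi'$ the set $U_{\chi}\triangle U_{\chi'}=U_{\chi\chi'}$ has $q/2=2r$
elements. So no summand of (\ref{grading}) occurs for two different characters.
The relation then forces every $a_{\chi}/\beta$ to vanish modulo $\fm$, which
contradicts the choice of $\beta$. Hence $a_{\chi}\in\pi^M\tilde R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heights}(1)]
The ring $\cO[[y]]$ is free over $\cO[[\,[2](y)\,]]$ with basis $1,y,\dots,y^{q-1}$,
and likewise over $\bZ_2$. So these powers form a basis of $R[[y]]/(u)$ over $R$, and of
$R_{\cO}[[y]]/(u)$ over $R_{\cO}$.

Let $f\in J$. By Lemma \ref{ker} we must show that $f/u$ is integral below $d$.
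Subtracting an element of $uR[[y]]$, we may assume that $f$ is a polynomial of degree
$<q$ in $y$. For each $\chi$, the series
\[ \Theta_{\chi}(y)^{-1}\sum_{t\in F[2]}\chi(t)f(y+_Ft)\in R_{\cO}[[y]] \]
is invariant under translation by $F[2]$. Such a series is a power series in $[2](y)$
over $R_{\cO}$: subtract the constant term, divide by $[2](y)$, and repeat. Hence it is
congruent modulo $u$ to some $a_{\chi}\in R_{\cO}$. Summing over $\chi$ gives
\begin{equation}\label{fourier}
 qf\equiv\sum_{\chi}a_{\chi}\Theta_{\chi}(y)\mod uR_{\cO}[[y]].
\end{equation}
Put $y=y_0$. Then $\sum a_{\chi}\Theta_{\chi}(y_0)=0$, and Lemmas \ref{theta} and
\ref{code} give $a_{\chi}\in\pi^MB^{\pi}$.

Now write (\ref{fourier}) in the basis $1,\dots,y^{q-1}$. We see that $qf$ lies in the
ideal of $R_{\cO}[y]$ generated by the $a_{\chi}$. Since $q=\pi^{n(q-1)}$, we get
$f\in\pi^{M-n(q-1)}B^{\pi}$. By (\ref{range}), Lemma \ref{weight} applies.
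So the composite of the surjections $A\to CH^*(X)\to gr(n)^*(X)$ is injective in degrees
$\le d$, and both are isomorphisms there.
\end{proof}

\section{The additive structure}

Let $\Delta=\bigoplus_j\bZ_2\,\eps^{[j]}\subset B$ be the divided power algebra on $\eps$.

\begin{lemma}\label{free}
In degrees $\le\max(\ell,\ \ell^2/16-2\ell)$, the $\Delta$-module $B$ is isomorphic to a
free graded module with $r_i$ generators in degree $i$.
\end{lemma}
\begin{proof}
Put $Q=\Lambda(c_1,\dots,c_{\ell})/(c_1^{[j]}\mid j\ge1)$. It is enough to show that
\begin{equation}\label{dimQ}
 \dim Q^d\le r_d-r_{d-1}
\end{equation}
in the given range. Indeed, by Lemma \ref{pd} we have $B/(2,\Delta^+)=Q[e]$, which then
has dimension $\le r_d$ in degree $d$. By Nakayama's lemma the free module maps onto $B$
in this range. Both have rank $r_0+\dots+r_d$ in degree $d$, so the map is bijective.

Let $N$ be a power of two with $2\le N\le2\ell$. Let $V$ be the set of positive integers
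$a<N/2$ which are not powers of two and satisfy $N-a\le\ell$. Give the variables weights:
\[ wt(c_{2^i})=0\ \ (2^i<N),\qquad wt(c_a)=1,\ \ wt(c_{N-a})=-1\ \ (a\in V), \]
and give weight $2$ to all the others. Consider a pair $a<b$ whose sum is a power of two.
If $wt(c_b)=-1$, then $a+b=N$ and $a\in V$. If $wt(c_a)=-1$, then $b>N$, and $c_ac_b$ has
weight $1$. In the remaining cases $c_ac_b$ has positive weight, because $a$ and $b$ are not
both powers of two. So the product in Lemma \ref{pd} has no terms of negative weight, and its
part of weight zero is
\[ \prod_{2^i<N}(1+c_{2^i})\prod_{a\in V}(1+\zeta_a),\qquad \zeta_a=c_ac_{N-a}. \]
Passing to the forms of lowest weight preserves the Hilbert function of an ideal. Hence
$\dim Q^d\le\dim Q_0^d$, where
\[ Q_0=\Lambda(c_1,\dots,c_{\ell})/(c_{2^i},\ \sigma_j(\zeta)\mid 2^i<N,\ j\ge1). \]

The space $Q_0$ is a direct sum indexed by the monomials $c_{\lambda}$ which contain no
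$c_{2^i}$ with $2^i<N$, and no $\zeta_a$. Suppose that $\lambda$ is disjoint from exactly $m$
of the pairs $\{a,N-a\}$, $a\in V$. Then the corresponding summand is isomorphic to
\[ c_{\lambda}\cdot\bZ/2[\zeta_1,\dots,\zeta_m]/(\zeta_a^2,\ \sigma_j(\zeta)\mid j\ge1). \]
For $i\le m/2$, its part of degree $i$ in the $\zeta$'s has dimension
$\binom mi-\binom m{i-1}$. Indeed, its dual is the common kernel of the inclusion maps from
$i$-subsets to smaller subsets of an $m$-set. Over any field, this kernel is the Specht module
$S^{(m-i,i)}$ \cite[Corollary 17.18]{Ja}. For $i>m/2$, the total degree $|\lambda|+iN$ is at
least $N$ and is larger than $\sum_{a\in V}a$. So in degrees $\le\max(N-1,\sum_{a\in V}a)$, the
Hilbert series of $Q_0$ agrees with
\[ \frac{1-Y^N}{\prod_{2^i<N}(1+Y^{2^i})}\prod_{i=1}^{\ell}(1+Y^i)=(1-Y)\sum_d r_dY^d . \]

Taking $\ell<N\le2\ell$ gives (\ref{dimQ}) for $d\le\ell$. Next take
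$\ell/\sqrt2<N\le\sqrt2\,\ell$, so that $N-\ell<0.3N$. Considering $N\le\ell$ and $N>\ell$
separately, we get
\[ \sum_{a\in V}a\ \ge\ N^2/8-\max(0,N-\ell)^2/2-N\ \ge\ \ell^2/16-2\ell. \qedhere \]
\end{proof}

Since $\eps\cdot\eps^{[j-1]}=j\,\eps^{[j]}$, we have
$\Delta/(\eps)=\bZ_2\oplus\bigoplus_{j\ge1}\bZ/2^{v(j)}\cdot\eps^{[j]}$. This gives

\begin{cor}\label{add}
For $d\le\max(\ell,\ \ell^2/16-2\ell)$ we have
\[ A^d\cong\bZ_2^{r_d}\oplus\bigoplus_{j=1}^d\big(\bZ/2^{v(j)}\big)^{r_{d-j}}. \]
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le d\le D(\ell)$, so that $\ell>48$. Choose $q=2^n$ with $8\ell/21<q\le16\ell/21$. Then
\[ q(8\ell-7q)/32\ge4\ell^2/63>\ell^2/16,\qquad
 (q-1)(n+\lfloor\log_2d\rfloor)<3\ell\log_2\ell. \]
So (\ref{range}) holds, and $A^d\cong CH^d(X)$ by Theorem \ref{heights}(1). Now apply
Corollary \ref{add}.
\end{proof}

\section{The counterexample for all heights}

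For $d=2^a\ge2$, Lemma \ref{pd} shows that $2^a(\eps/2)^d\in B$. Let $\tau_d\in A^d$ be its
class. Up to a unit, it is the class of $2^{a-1}\eps^{[d]}$.

\begin{lemma}\label{dies}
If $(2^n-1)\ell\le d=2^a$, then $\tau_d$ maps to zero in $gr(n)^d(X)$.
\end{lemma}
\begin{proof}
Write $d=jq^b$ with $j<q$ a power of two, and put $m=a+(d-j)/(q-1)$. Then $m$ is an integer
and $m\ge a-1+\ell\ge\ell$. So $f=2^mh^j$ lies in $J$ by Lemma \ref{spin}.

Put $\Phi(x)=\exp_F(\pi x)/\pi\in\cO[[x]]$. By (\ref{log}) we have
$\Phi(x)\equiv x+x^q+x^{q^2}+\cdots$ mod $\fm$. With $\eta=\eps/(2\pi)$ we have
$h=\pi\Phi(\eta)$ and $u=\pi\Phi(2\eta)\in2\pi\eta\,(1+2\cO[[\eta]])$.
Since $2^m=2^a\pi^{d-j}$, we get
\[ f/u=2^{a-1}\pi^{d-1}\sum_{i\ge0}\gamma_i\eta^i,\qquad \gamma_i\in\cO,\qquad
 \sum_i\gamma_i\eta^{i+1}\equiv\eta^j+\eta^{jq}+\eta^{jq^2}+\cdots\mod\fm. \]
In particular $\gamma_{d-1}\equiv1$ mod $\fm$.

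By Lemma \ref{pd} and (\ref{Bpi}), $\eta^i\in2^{-\alpha(i)}B^{\pi}$. For $i\le d-2$ we have
$\alpha(i)\le a-1$, so the $i$-th term of $f/u$ lies in $\pi^{d-1}B^{\pi}$. Its coefficients of
degree $<d$ are then in $\cO$. The term with $i=d-1$ is $\gamma_{d-1}g$, where
$g=2^{a-1}(\eps/2)^{d-1}\in\frac12B$. Hence the coefficients of $f/u-g$ of degree $<d$ have
valuation $>-1$. They lie in $\bQ_2$, so $f/u-g$ is integral below $d$.
By Lemma \ref{ker}, the class $\tau_d$ of $\eps g$ maps to zero in $gr(n)^d(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heights}(2)]
Let $d'=2^a$ with $d/2<d'\le d$. Then $d'>2^n\ell$. By Lemma \ref{dies}, the class
$x=\tau_{d'}e^{d-d'}$ vanishes in $gr(i)^d(X)$ for all $i\le n$.

The class $x$ is represented by $\eps ge^{d-d'}$, where $g$ is a unit multiple of
$\eps^{[d'-1]}/2$. By Lemma \ref{free}, $\eps^{[d'-1]}\notin2B$. So $ge^{d-d'}\notin B=\Gamma[e]$,
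and $x\ne0$ in $A$. By Theorem \ref{main}, $x\ne0$ in $CH^d(X)$.
\end{proof}

\section{The gamma filtration}

In this section $n=1$ and $\pi=2$. Put $\varphi(Y)=\prod(1+Yx_i)=\sum C_iY^i$, with $C_0=1$. Then
\[ 1+h=\frac{1+y}{1+y_0},\qquad u=h(2+h)=\frac{(1+y)^2}{\varphi(1)}-1. \]

\begin{lemma}\label{gens}
The ideal $J$ is generated by $u$ and $2^{\ell}h$.
\end{lemma}
\begin{proof}
We have $\prod(2+x_i)=(1+y_0)\prod2\cosh(z_i/2)=2^{\ell}(1+y_0)$. Hence
\[ 2^{\ell}h=(1+y)\varphi(1)^{-1}\prod(2+x_i)-2^{\ell} \]
is a unit multiple of $C_{\ell}$ modulo $2$. The ring $R[[y]]/(u)$ is generated over $R$ by $1$ and
$y$, and $R/(2,C_{\ell})$ has dimension at most $2^{\ell-1}$. So the $\bZ_2$-module
$R[[y]]/(u,2^{\ell}h)$ is generated by $2^{\ell}$ elements. It maps onto $K_F(X)$, which has rank
$2^{\ell}$. Thus this map is bijective.
\end{proof}

By Lemma \ref{ker}, we have to find the denominators of $h/u=1/(2+h)$.

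\begin{lemma}\label{powers}
The coefficients of degree $p$ of $u^i$ have valuation at least $\max(0,\ 2i-\alpha(i)-p)$.
If $i\le p\le\min(\ell,\ 2i-\alpha(i))$, then one of them has valuation exactly $2i-\alpha(i)-p$.
\end{lemma}
\begin{proof}
We have $u\in R[[y]]$. Also $u^i\in2^ii!\,B^{\pi}$ by Lemma \ref{pd} and (\ref{Bpi}). This gives the
lower bound.

For the equality we put $y=0$. Let $C_a'=C_a/2^a$. The ring $R'=\bZ_2[C'_1,\dots,C'_{\ell}]$ has the
basis $C'_{\lambda}$. Let $\fa=(C_1',\dots,C'_{\ell})\subset R'$. The series
\[ (1+Yx)(1+(1-Y)x)/(1+x)=1+Y(1-Y)x^2/(1+x) \]
is even in $z=\log(1+x)$. So $\varphi(Y)\varphi(1-Y)=\varphi(1)$. The coefficient of $Y^{2j}$, $j\ge 1$, gives
\[ \sum_{a\le2j\le a+b}(-1)^a\,2^{a+b-2j}\binom b{2j-a}C'_aC'_b=0. \]
Write $\gamma(x)=x^2/2$. It follows that $\gamma(C_j')\in\fa$ and
\[ \gamma(C'_j)\equiv C'_{2j}+C'_{2j+1}\mod 2\fa+\fa^2. \]
So $R'/2$ is the exterior algebra on the $C'_j$. Moreover $\gamma$ preserves $\fa$, and induces an
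additive map on $\fa/(2\fa+\fa^2)$. In this quotient $u/2=C'_1$, and hence
$\gamma^b(u/2)=\sum_{2^b\le j<2^{b+1}}C'_j$.

Let $i=\sum2^b$ be the binary expansion. Then
\[ u^i/2^{2i-\alpha(i)}=\prod_b\gamma^b(u/2)\equiv\prod_b\ \sum_{2^b\le j<2^{b+1}}C'_j
 \mod(2,\ \fa^{\alpha(i)+1}). \]
The sums involve disjoint sets of variables. So the product contains a squarefree monomial of each
degree $p\le\ell$ between $i$ and $\sum(2^{b+1}-1)=2i-\alpha(i)$.
\end{proof}

Let $m(d)$ be the least $m$ such that $2^m/(2+h)$ is integral below $d$. It is nondecreasing in $d$.

\begin{lemma}\label{md}
Let $1\le d\le\ell+1$ and $a=\lfloor\log_2d\rfloor$. Then $m(d)=d+a$ if $d+a<2^{a+1}$, and
$m(d)=d+a-1$ otherwise.
\end{lemma}
\begin{proof}
Since $1+h=\sqrt{1+u}$, we have
\[ \frac1{2+h}=\sum_{j\ge1}\frac1j\binom{2j-2}{j-1}\frac{(-u)^{j-1}}{2^{2j-1}}. \]
The Catalan number here has valuation $\alpha(j)-1$, and $\alpha(j-1)=\alpha(j)-1+v(j)$. Only the terms
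with $j\le d$ have coefficients of degree $<d$. By Lemma \ref{powers}, these coefficients of the $j$-th
term have valuation at least $-m_j$, where
\[ m_j=\min(2j-\alpha(j),\ d+v(j)). \]
This bound is attained in degree $d-1$ if $d+v(j)\le2j-\alpha(j)$.

If $d+a<2^{a+1}$, then $j=2^a$ attains $m_j=d+a$, and all other $m_j$ are smaller.
If $d+a\ge2^{a+1}$, then all $m_j\le d+a-1$. When $d+a=2^{a+1}$, we have $d-1\ge 2^a$ and
$m(d)\ge m(d-1)=d+a-1$. When $d+a>2^{a+1}$, the index $j=3\cdot2^{a-1}$ satisfies $j\le d$ and
$d+a-1\le2j-2$, so it attains $m_j=d+a-1$. All other $m_j$ are smaller: for $j=2^a$ and $2^{a-1}$ we use
$m_j\le2j-1$, and for the rest we use $v(j)\le a-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $d$ be the least integer with $m(d)>\ell$. By Lemma \ref{gens}, for $f\in J$ we have
\[ f/u=f_1+f_2\cdot2^{\ell}/(2+h),\qquad f_1,f_2\in R[[y]]. \]
This is integral below $d-1$. Its part of degree $d-1$ is, modulo $B$, the constant term of $f_2$ times
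$(2^{\ell}/(2+h))_{(d-1)}$. By Lemma \ref{ker}, the kernel of $A\to gr(1)^*(X)$ vanishes in degrees $<d$,
and is cyclic of order $2^{m(d)-\ell}$ in degree $d$. Lemma \ref{md} gives the following values.
\[ \begin{array}{c|c|c}
 \text{range of }\ell & d & m(d)\\ \hline
 2^s-1\le\ell\le2^s+s-4 & \ell+3-s & \ell+1\\
 2^s+s-3\le\ell\le2^s+s-2 & 2^s & 2^s+s\\
 2^s+s-1\le\ell\le2^{s+1}-2 & \ell+1-s & \ell+1
\end{array} \]
So $d=d(\ell)\le\ell+1$. Together with Corollary \ref{add}, this proves the first statement.

Let $\ell\ge61$. Then $d(\ell)\le\ell-3$. For $q=16$ and degree $\ell-3$, the inequality (\ref{range})
reads $107+15\lfloor\log_2(\ell-3)\rfloor<3\ell$, which holds. Hence $A\cong CH^*(X)$ in degree $d(\ell)$,
and the cyclic group found above is the component of $I(1)$ of this degree.
\end{proof}

{\bf Remark.}
We have $d(6)=5$. So $gr^4_{\gamma}(G/T)$ has a summand $\bZ/4$ for $G=Spin(13)$. This differs from the
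integral statement in \cite[Theorem 1.3]{Ya}, where all torsion has order $2$.

\end{document}
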